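\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Brownian motion in combs: a short proof]{A short proof of the scaling limit of Brownian motion in comb-shaped domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cohn, Iyer, Nolen and Pego found the scaling limit of reflected Brownian motion in a planar comb with thin, closely spaced teeth.
  Its vertical part is a sticky Brownian motion, and its horizontal part is an independent Brownian motion run on the local time of the vertical part.
  In this paper we give a short proof of their theorem, for the same initial distributions and for teeth of finite or infinite height.
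  We write the process as a continuous function of its starting point, two independent Brownian motions and two error terms.
  The errors are controlled by an elementary energy estimate and the mean value property.
\end{abstract}
\maketitle

\section{Introduction.}\label{s:intro}

Combs are a standard model of transport that is slowed down by dead ends (see for instance~\cite{Young88}).
A particle makes progress only while it is in the spine, and loses time on each visit to a tooth.
For reflected Brownian motion in a planar comb, the resulting scaling limit was obtained by Cohn, Iyer, Nolen and Pego~\cite{CINP}.
The purpose of this paper is to prove their theorem by a direct pathwise argument.

Fix $\alpha > 0$ and $h_0 \in (0,\infty]$.
For $\epsilon > 0$, the comb is the domain
\[
  \Omega_\epsilon = \bigl(\R \times (-\epsilon, 0)\bigr)
    \cup \bigl\{ (x,y) : \operatorname{dist}(x, \epsilon\Z) < \alpha\epsilon^2/2,\ 0 \leq y < h_0 \bigr\}\,.
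\]
The first set is the \emph{spine}, the second consists of the \emph{teeth}, and we call the line $y = -\epsilon$ the \emph{floor} (see Figure~\ref{f:cell}).
The map $\pi(x,y) = (x, y^+)$ flattens the spine, and takes values in $\Omega_0 = \R \times [0,h_0]$.
If $h_0 = \infty$, we read $[0,h_0]$ as $[0,\infty)$ and omit all terms that describe reflection at~$h_0$.

\begin{theorem}[Cohn, Iyer, Nolen and Pego]\label{t:main}
  Let $Z^\epsilon = (X^\epsilon, Y^\epsilon)$ be Brownian motion in $\Omega_\epsilon$ with normal reflection, started from a law~$\mu^\epsilon$.
  Suppose that the image of $\mu^\epsilon$ under $\pi$ converges weakly, as $\epsilon \to 0$, to a probability measure $\mu$ on $\Omega_0$.
  Then $\pi(Z^\epsilon)$ converges weakly in $C([0,\infty);\R^2)$ to a process $Z = (X,Y)$ with $Z_0 \sim \mu$.
  Here $Y$ is Brownian motion on $[0,h_0]$, with normal reflection at $h_0$ and sticky reflection of parameter $1/\alpha$ at $0$, and
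  \begin{equation}\label{e:X}
    X_t = X_0 + \bar W_{\frac{2}{\alpha} L^Y_t(0)}\,,
  \end{equation}
  where $\bar W$ is a standard Brownian motion independent of $(X_0, Y)$.
\end{theorem}

In~\cite{CINP} the initial value $X_0$ is absorbed into $\bar W$.
Local times are normalized as in that paper, by
\begin{equation}\label{e:LT}
  L^Y_t(0) = \lim_{\delta \to 0} \frac{1}{2\delta} \int_0^t \one_{\{0 < Y_s < \delta\}} \, ds\,.
\end{equation}

The only earlier proof that we know of is the original one.
It establishes tightness, proves uniqueness for the limiting martingale problem by solving a time fractional equation, and shows that limit points solve this martingale problem.
The last step rests on two local time balances, one at the mouths of the teeth and one on their sides.
The first requires an oscillation estimate for a Neumann problem, and both use narrow escape estimates~\cite[\S3.4--3.6]{CINP}.

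We keep the idea that these two balances govern the problem, and measure them by two error processes.
We show that $\pi(Z^\epsilon)$ is \emph{exactly} a continuous function of its starting point, two independent Brownian motions and the two errors.
Setting the errors to zero gives~$Z$, so neither a tightness argument nor a martingale problem is needed.
If the starting point is spread over a region of area comparable to $\epsilon^2$, the errors are bounded by integrating along horizontal and vertical segments.
Any other starting point is reduced to this case by waiting until $Z^\epsilon$ hits the floor, and then averaging over a half disc.
In particular, we never estimate the probability of finding a tooth, and we do not use the oscillation estimate.

The tools themselves are classical.
The time change construction of sticky Brownian motion is due to It\^o and McKean~\cite{ItoMcKean}, and limit theorems for sticky processes based on time changes and reflection maps can be found in~\cite{HarrisonLemoine,PilipenkoSarantsev}.
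Separate clocks for the spine and the teeth are used for the comb lattice in~\cite{CCFR}, and for comb-shaped graphs in~\cite[\S4--5]{CINP}.
Lemma~\ref{l:KV} is a form of the variance bound of Kipnis and Varadhan~\cite{KipnisVaradhan}, and our maximal inequality is obtained by Ottaviani's argument.
We prove both below.
Energy methods are also standard for elliptic problems in combs and brushes of other proportions; see~\cite{BlanchardGaudiello,GaudielloGuibeMurat,ArrietaDominguez}.

\subsection*{Plan of this paper}
Section~\ref{s:limit} expresses the limit process through a continuous map on path space.
Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}, followed by the proofs of the results it uses.

\section{The Limit Process.}\label{s:limit}

All path spaces carry the topology of locally uniform convergence.
We recall the Skorokhod problem on $[0,h_0]$ (see for instance~\cite{KLRS}).
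For each continuous path $\gamma$ with $\gamma(0) \in [0,h_0]$ there is a unique triple of continuous paths $(\xi, \ell, k)$ such that
\[
  \xi = \gamma + \ell - k \in [0,h_0]\,,
\]
where $\ell$ and $k$ start at $0$, are nondecreasing, and increase only when $\xi = 0$ and $\xi = h_0$ respectively.
Moreover, $\xi$ depends continuously on $\gamma$.

Let $\mathcal C$ be the space of continuous real paths that start at $0$.
Given $z = (x,y) \in \Omega_0$ and $w, \beta, p, q \in \mathcal C$, let $(\xi,\ell,k)$ solve the Skorokhod problem for $y + \beta$, and set
\begin{gather}
  \label{e:theta}
  \varphi(s) = s + \frac{2}{\alpha} \ell(s)\,,
  \qquad
  \theta(t) = \varphi^{-1}\bigl(t + q(t)\bigr)\,,
  \\
  \label{e:Phi}
  \Phi(z, w, \beta, p, q)(t) = \Bigl( x + w\bigl(t - \theta(t)\bigr) + p(t),\ \xi\bigl(\theta(t)\bigr) \Bigr)\,.
\end{gather}
Negative arguments of $\varphi^{-1}$ and $w$ are replaced by $0$.

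\begin{lemma}\label{l:Phi}
  The map $\Phi \colon \Omega_0 \times \mathcal C^4 \to C([0,\infty);\R^2)$ is continuous.
  If $Z_0 \sim \mu$ and the standard Brownian motions $\bar W$, $\beta$ are independent, then $\Phi(Z_0, \bar W, \beta, 0, 0)$ is the process $Z$ of Theorem~\ref{t:main}.
\end{lemma}
\begin{proof}
  A bounded time interval can be cut into finitely many closed pieces, on each of which $\xi$ avoids either $0$ or $h_0$.
  On each piece the increments of $\ell$ either vanish or equal those of $\xi - y - \beta$, and the same holds for all nearby data.
  Thus $\ell$, and hence $\varphi$, depends continuously on $(y,\beta)$.
  Since $\varphi^{-1}$ is $1$-Lipschitz, any two such functions satisfy
  $|\tilde\varphi^{-1}(s) - \varphi^{-1}(s)| \leq \sup_{[0,s]} |\tilde\varphi - \varphi|$.
  Composition of paths is continuous, and therefore so is $\Phi$.

  In the second statement, $\xi$ is a reflected Brownian motion on $[0,h_0]$ and $\ell$ is its local time at $0$.
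  So $Y = \xi \circ \varphi^{-1}$ is, by definition, the sticky Brownian motion with parameter $1/\alpha$ (see~\cite[\S2.1]{CINP}).
  As $d\varphi(s) = ds$ on $\{\xi > 0\}$, a change of variables in~\eqref{e:LT} gives $L^Y_t(0) = \ell(\theta(t)) = \frac{\alpha}{2}(t - \theta(t))$.
  Hence the first coordinate of~\eqref{e:Phi} is~\eqref{e:X}.
\end{proof}

\section{Proof of Convergence (Theorem~\ref{t:main}).}\label{s:proof}

From now on $\epsilon \leq \min\{1, 1/(2\alpha)\}$, so that the half width $a = \alpha\epsilon^2/2$ of a tooth is at most $\epsilon/4$.
Constants $C$ depend only on $\alpha$.

We use the standard description of reflected Brownian motion in a Lipschitz domain~\cite{BassHsu,FukushimaTomisaki}.
The process $Z^\epsilon$ is the conservative, continuous, strong Markov process on $\bar\Omega_\epsilon$ with Dirichlet form $\frac12 \int |\nabla f|^2$ on $H^1(\Omega_\epsilon)$.
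From every starting point, it is the sum of a planar Brownian motion $(B^1,B^2)$ and the integral of the inward normal against the boundary local time.
This local time corresponds to arc length, and so does not charge the corners.
In coordinates,
\begin{equation}\label{e:SDE}
  dX^\epsilon = dB^1 + dK^{\rm side}\,,
  \qquad
  dY^\epsilon = dB^2 + dK^{\rm floor} - dK^{\rm roof} - dK^{\rm tip}\,.
\end{equation}
The four processes $K$ are continuous, start at $0$ and have finite variation.
The measure $dK^{\rm side}$ is carried by $\{Y^\epsilon > 0\}$.
The other three are nondecreasing, and increase only when $Y^\epsilon$ equals $-\epsilon$, $0$ and $h_0$ respectively.

Let $L_t = L^{Y^\epsilon}_t(0)$, as in~\eqref{e:LT}.
This process is continuous, nondecreasing, and increases only when $Y^\epsilon = 0$.
Tanaka's formula~\cite[\S VI.1]{RevuzYor} reads
\begin{align}
  \label{e:Yplus}
  d(Y^\epsilon)^+ &= \one_{\{Y^\epsilon > 0\}} \, dB^2 + dL - dK^{\rm tip}\,,
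  \\
  \label{e:Yminus}
  d(Y^\epsilon)^- &= -\one_{\{Y^\epsilon \leq 0\}} \, dB^2 + dL + dK^{\rm roof} - dK^{\rm floor}\,.
\end{align}
The time spent in the spine and the two errors are
\[
  S_t = \int_0^t \one_{\{Y^\epsilon_s \leq 0\}} \, ds\,,
  \qquad
  D_t = \int_0^t \one_{\{Y^\epsilon_s > 0\}} \, dX^\epsilon_s\,,
  \qquad
  R_t = \frac{2}{\alpha} L_t - S_t\,.
\]
Thus $D$ is the horizontal displacement accumulated in the teeth, and $R$ compares the local time at their mouths with the time in the spine.
The theorem follows from the next two results.

\begin{lemma}\label{l:clocks}
  On an extension of the probability space there are standard Brownian motions $\bar W$ and $\beta$ such that $Z^\epsilon_0$, $\bar W$, $\beta$ are independent and
  \[
    \pi(Z^\epsilon) = \Phi\bigl( \pi(Z^\epsilon_0), \bar W, \beta, D, R \bigr)\,.
  \]
\end{lemma}

\begin{proposition}\label{p:error}
  Let $A$ be either $D$ or $R$.
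  For all $z \in \bar\Omega_\epsilon$ and $t, \lambda > 0$,
  \[
    \P^z\Bigl( \sup_{s \leq t} |A_s| \geq \lambda \Bigr) \leq \frac{C e^t \sqrt{\epsilon}}{\lambda}\,.
  \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  The law of $(\pi(Z^\epsilon_0), \bar W, \beta)$ converges to the product of $\mu$ and two Wiener measures.
  Since Proposition~\ref{p:error} is uniform in $z$, the pair $(D,R)$ tends to $0$ in probability in $\mathcal C^2$.
  So the five arguments of $\Phi$ in Lemma~\ref{l:clocks} converge jointly in law.
  Lemma~\ref{l:Phi} and the continuous mapping theorem finish the proof.
\end{proof}

\subsection{Separating the Clocks (Lemma~\ref{l:clocks}).}

We use Knight's theorem~\cite[\S V.1]{RevuzYor}: if $M^1$, $M^2$ are continuous local martingales starting at $0$ with $\langle M^1, M^2 \rangle = 0$, then on an extension of the probability space $M^i = W^i_{\langle M^i \rangle}$, where $W^1$ and $W^2$ are independent standard Brownian motions.

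\begin{proof}[Proof of Lemma~\ref{l:clocks}]
  Let $T_t = t - S_t$.
  Knight's theorem, applied conditionally on $Z^\epsilon_0$, gives Brownian motions with the required independence such that
  \[
    \int_0^t \one_{\{Y^\epsilon_s \leq 0\}} \, dB^1_s = \bar W_{S_t}\,,
    \qquad
    \int_0^t \one_{\{Y^\epsilon_s > 0\}} \, dB^2_s = \beta_{T_t}\,.
  \]
  By~\eqref{e:SDE} we have $X^\epsilon_t = X^\epsilon_0 + \bar W_{S_t} + D_t$.

  Let $(\xi,\ell,k)$ solve the Skorokhod problem for $\gamma = (Y^\epsilon_0)^+ + \beta$.
  Since $T$ is continuous and nondecreasing, $(\xi \circ T, \ell \circ T, k \circ T)$ solves it for $\gamma \circ T$.
  By~\eqref{e:Yplus}, so does $((Y^\epsilon)^+, L, K^{\rm tip})$.
  Uniqueness gives $(Y^\epsilon)^+ = \xi \circ T$ and $L = \ell \circ T$.
  Therefore
  \[
    \varphi(T_t) = T_t + \frac{2}{\alpha} L_t = t + R_t\,.
  \]
  So for $q = R$ in~\eqref{e:theta} we get $\theta(t) = T_t$ and $t - \theta(t) = S_t$, which proves the lemma.
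\end{proof}

\subsection{The Error Estimate (Proposition~\ref{p:error}).}

Let $\zeta$ be an exponential time of mean one, independent of $Z^\epsilon$.
Let $\sigma$ be the first time $Z^\epsilon$ is on the floor, and for $0 < r < \epsilon/2$ put
\[
  \tau_r = \inf\{ t \geq \sigma : |Z^\epsilon_t - Z^\epsilon_\sigma| = r \}\,,
\]
with $\inf \emptyset = \infty$.
Between $\sigma$ and $\tau_r$ the process meets no part of the boundary except the floor, so it has the law of a planar Brownian motion folded across a line.
Hence, given the past at time $\sigma$, the duration $\tau_r - \sigma$ has mean $r^2/2$, and $Z^\epsilon_{\tau_r}$ is uniform on the upper semicircle of radius $r$ about $Z^\epsilon_\sigma$.
The next two lemmas bound $A \in \{D,R\}$ before and after $\tau_r$.

\begin{lemma}\label{l:floor}
  For all $z \in \bar\Omega_\epsilon$, $t \geq 0$ and $0 < r < \epsilon/2$ we have $\E^z |A_{\tau_r \wedge t}| \leq C\epsilon$.
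\end{lemma}

\begin{lemma}\label{l:disc}
  If $\nu$ is the uniform distribution on the upper half of a disc of radius $\epsilon/2$ centered on the floor, then $\E^\nu |A_\zeta| \leq C \sqrt{\epsilon}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:error}]
  Let $g(z) = \E^z |A_\zeta|$.
  Since $A$ is an additive functional and $\zeta$ is memoryless, the strong Markov property gives
  \begin{equation}\label{e:restart}
    \E^z |A_\zeta - A_{\tau \wedge \zeta}| = \E^z \bigl( g(Z^\epsilon_\tau) \one_{\{\tau < \zeta\}} \bigr)
  \end{equation}
  for every stopping time $\tau$ of $Z^\epsilon$.
  With $\tau = \tau_r$, this and Lemma~\ref{l:floor} yield
  \[
    g(z) \leq C\epsilon + \E^z \bigl( g(Z^\epsilon_{\tau_r}) \one_{\{\sigma < \infty\}} \bigr)\,.
  \]
  Average over $r \in (0,\epsilon/2)$ with the probability density $8r/\epsilon^2$.
  This turns the uniform laws on semicircles about $Z^\epsilon_\sigma$ into the uniform law on a half disc.
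  By Lemma~\ref{l:disc}, we conclude that $\sup g \leq C\sqrt{\epsilon}$.

  Now let $\tau$ be the first time that $|A| = \lambda$.
  Using~\eqref{e:restart} again,
  \[
    \lambda e^{-t} \, \P^z(\tau \leq t)
      \leq \lambda \P^z(\tau \leq \zeta)
      \leq \E^z |A_{\tau \wedge \zeta}|
      \leq 2 \sup g
      \leq C \sqrt{\epsilon}\,.
    \qedhere
  \]
\end{proof}

\subsection{Reaching the Floor (Lemma~\ref{l:floor}).}

We first rewrite $D$ in terms of the motion in the spine.
Fix $\eta \in C^\infty_c((-2,2))$ with $\eta(x) = x$ on $[-1,1]$.
For $a \leq b \leq \epsilon/4$, let $\chi_b$ be the smooth $\epsilon$-periodic function that equals $b\,\eta(x/b)$ for $|x| \leq \epsilon/2$.
Then
\[
  |\chi_b| \leq Cb\,, \qquad |\chi_b'| \leq C\,, \qquad |\chi_b''| \leq C/b\,.
\]
When $Y^\epsilon > 0$ we have $\chi_b'(X^\epsilon) = 1$ and $\chi_b''(X^\epsilon) = 0$.
So It\^o's formula and~\eqref{e:SDE} give
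\begin{equation}\label{e:D}
  D_t = \chi_b(X^\epsilon_t) - \chi_b(X^\epsilon_0)
    - \int_0^t \one_{\{Y^\epsilon_s \leq 0\}} \Bigl( \chi_b'(X^\epsilon_s) \, dB^1_s + \frac12 \chi_b''(X^\epsilon_s) \, ds \Bigr)\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:floor}]
  We have $0 \leq (Y^\epsilon)^- \leq \epsilon$, and $K^{\rm floor}$ vanishes up to time $\sigma$.
  Taking expectations in~\eqref{e:Yminus} therefore gives $\E^z L_{\sigma \wedge t} \leq \epsilon$.
  Since $L$ and $K^{\rm roof}$ increase only when $Y^\epsilon = 0$, the same equation shows that $((Y^\epsilon)^-)^2 - S$, stopped at $\sigma$, is a martingale.
  Hence $\E^z S_{\sigma \wedge t} \leq \epsilon^2$.
  Between $\sigma$ and $\tau_r$ the process $L$ is constant, and the mean increase of $S$ is $r^2/2$.
  Consequently
  \[
    \E^z L_{\tau_r \wedge t} \leq \epsilon\,,
    \qquad
    \E^z S_{\tau_r \wedge t} \leq 2\epsilon^2\,.
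  \]
  This proves the claim for $R$.
  For $D$, use~\eqref{e:D} with $b = \epsilon/4$ and the It\^o isometry:
  \[
    \E^z |D_{\tau_r \wedge t}|
      \leq C\epsilon + C \bigl( \E^z S_{\tau_r \wedge t} \bigr)^{1/2} + \frac{C}{\epsilon} \E^z S_{\tau_r \wedge t}
      \leq C\epsilon\,.
    \qedhere
  \]
\end{proof}

\subsection{An Energy Estimate (Lemma~\ref{l:disc}).}

In this subsection, periodic means $\epsilon$-periodic in $x$.
Let $m$ be the measure $\epsilon^{-2} \, dx \, dy$ on the cell $\Omega_\epsilon \cap \{|x| < \epsilon/2\}$.
Write $\|\cdot\|$ for the norm of $L^2(m)$, and $\E^m = \int \E^z \, m(dz)$.
The mass of $m$ is infinite when $h_0 = \infty$, which makes no difference below.
Let $H$ be the space of periodic, weakly differentiable functions $f$ on $\Omega_\epsilon$ with $\|f\| + \|\nabla f\| < \infty$.

Taken modulo $\epsilon$, the process $Z^\epsilon$ is reflected Brownian motion in the cell with its two ends glued together.
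It has invariant measure $m$, and Dirichlet form $\frac12 \|\nabla f\|^2$ on $H$.
Thus, for bounded periodic $V \in L^2(m)$, the resolvent $u(z) = UV(z) = \E^z \int_0^\zeta V(Z^\epsilon_s) \, ds$ belongs to $H$ and satisfies%
\footnote{%
  To deduce this from the Dirichlet form on $H^1(\Omega_\epsilon)$, let $u \in H$ solve~\eqref{e:weak}, and let $\psi_n(x) = \psi(x/n)$ with $\psi \in C_c^\infty(\R)$ equal to $1$ near $0$.
  Then $\psi_n u$ satisfies the weak equation for $U(\psi_n V)$ up to the term $f \mapsto \frac12 \int \psi_n' (u \, \partial_x f - f \, \partial_x u)$, whose norm in the dual of $H^1(\Omega_\epsilon)$ is $O(n^{-1/2})$.
  So $\psi_n u - U(\psi_n V) \to 0$ in $L^2(\Omega_\epsilon)$, while $U(\psi_n V) \to UV$ pointwise.}
\begin{equation}\label{e:weak}
  \int \Bigl( u f + \frac12 \nabla u \cdot \nabla f \Bigr) \, dm = \int V f \, dm
  \qquad \text{for all } f \in H\,.
\end{equation}

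\begin{lemma}\label{l:KV}
  Let $V \in L^2(m)$ be bounded and periodic, and suppose that $|\int V f \, dm| \leq \kappa \|\nabla f\|$ for all $f \in H$.
  Then
  \[
    \E^m \Bigl( \int_0^\zeta V(Z^\epsilon_s) \, ds \Bigr)^2 \leq 4\kappa^2\,.
  \]
\end{lemma}
\begin{proof}
  Taking $f = u$ in~\eqref{e:weak} gives $\frac12 \|\nabla u\|^2 \leq \int V u \, dm \leq \kappa \|\nabla u\|$, and hence $\int V u \, dm \leq 2\kappa^2$.
  By the Markov property and the invariance of $m$, the second moment equals
  \[
    2 \E^m \int_0^\zeta V(Z^\epsilon_s) \int_s^\zeta V(Z^\epsilon_t) \, dt \, ds
      = 2 \E^m \int_0^\zeta (V u)(Z^\epsilon_s) \, ds
      = 2 \int V u \, dm\,.
    \qedhere
  \]
\end{proof}

\begin{figure}[hbt]
  \centering
  \begin{tikzpicture}[scale=.85]
    \fill[cyan!12] (-5,0) rectangle (5,3);
    \fill[blue!15] (-1.5,0) rectangle (1.5,3);
    \foreach \x in {-3,0,3}{
      \fill[cyan!12] (\x-.35,3) rectangle (\x+.35,4.6);
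    }
    \fill[blue!30] (-.35,0) rectangle (.35,3);
    \fill[orange!35] (-.35,3) rectangle (.35,3.7);
    \foreach \x in {-3,0,3}{
      \draw (\x-.35,3) -- (\x-.35,4.6);
      \draw (\x+.35,3) -- (\x+.35,4.6);
    }
    \draw (-5,0) -- (5,0);
    \draw (-5,3) -- (-3.35,3) (-2.65,3) -- (-.35,3) (.35,3) -- (2.65,3) (3.35,3) -- (5,3);
    \draw[dashed] (4.85,0) arc (0:180:1.5);
    \node at (-.95,1.5) {$Q$};
    \node at (0,1.5) {$P$};
    \node at (0,3.35) {$G_\delta$};
    \node at (3.35,.6) {$\nu$};
    \node[left] at (-5,0) {$y = -\epsilon$};
    \node[left] at (-5,3) {$y = 0$};
  \end{tikzpicture}
  \caption{The spine and three teeth of $\Omega_\epsilon$, with the sets used in the proof of Lemma~\ref{l:disc}.
    The column $P$ is part of the square $Q$.}
  \label{f:cell}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{l:disc}]
  The half disc has width $\epsilon$ and area greater than $\epsilon^2/3$.
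  Hence $\E^\nu F \leq 3 \E^m F$ for every nonnegative functional $F$ of $Z^\epsilon$ that is unchanged by a horizontal shift of size $\epsilon$.
  Let $Q = (-\epsilon/2, \epsilon/2) \times (-\epsilon, 0)$, and note that $m(Q) = 1$.

  \emph{The bound for $D$.}
  We use~\eqref{e:D} with $b = a$ and $t = \zeta$.
  The two terms outside the integral are at most $C\epsilon^2$ in absolute value.
  By the It\^o isometry and the invariance of $m$, the stochastic integral has second moment under $\E^m$ equal to
  \[
    \int_Q \chi_a'(x)^2 \, dm \leq C \, m\bigl( Q \cap \{|x| < 2a\} \bigr) \leq C\epsilon\,.
  \]
  For the time integral, let $V = \chi_a''(x) \one_{\{y \leq 0\}}$.
  Integrating by parts in $x$,
  \[
    \Bigl| \int V f \, dm \Bigr| = \Bigl| \int_Q \chi_a' \, \partial_x f \, dm \Bigr| \leq C \sqrt{\epsilon} \, \|\nabla f\|
    \qquad \text{for all } f \in H\,.
  \]
  By Lemma~\ref{l:KV}, the time integral also has second moment at most $C\epsilon$ under $\E^m$.
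  Passing to $\E^\nu$ and using the Cauchy--Schwarz inequality gives $\E^\nu |D_\zeta| \leq C\sqrt{\epsilon}$.

  \emph{The bound for $R$.}
  By~\eqref{e:LT}, almost surely
  \[
    R_\zeta = \lim_{\delta \to 0} \int_0^\zeta V_\delta(Z^\epsilon_s) \, ds\,,
    \qquad\text{where}\quad
    V_\delta = \frac{1}{\alpha\delta} \one_{\{0 < y < \delta\}} - \one_{\{y \leq 0\}}\,.
  \]
  Take $\delta < \min\{\epsilon, h_0\}$, and let $G_\delta = (-a,a) \times (0,\delta)$ and $P = (-a,a) \times (-\epsilon,0)$.
  Write $f_E$ for the mean of $f \in H$ over a set $E$.
  Because the teeth have width $\alpha\epsilon^2$, we have $m(G_\delta) = \alpha\delta$, and so
  \[
    \int V_\delta f \, dm = f_{G_\delta} - f_Q\,.
  \]
  Two averages of a function on a segment differ by at most the integral of the absolute value of its derivative.
  We apply this on vertical segments to compare $G_\delta$ with $P$, and on horizontal segments to compare $P$ with $Q$.
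  As $m(P \cup G_\delta) \leq 2\alpha\epsilon$, the Cauchy--Schwarz inequality gives
  \begin{align*}
    |f_{G_\delta} - f_P|
      &\leq \frac{1}{2a} \int_{P \cup G_\delta} |\partial_y f| \, dx \, dy
      = \frac{1}{\alpha} \int_{P \cup G_\delta} |\partial_y f| \, dm
      \leq \sqrt{2\epsilon/\alpha} \, \|\nabla f\|\,,
    \\
    |f_P - f_Q|
      &\leq \frac{1}{\epsilon} \int_Q |\partial_x f| \, dx \, dy
      = \epsilon \int_Q |\partial_x f| \, dm
      \leq \epsilon \, \|\nabla f\|\,.
  \end{align*}
  Thus Lemma~\ref{l:KV} applies to $V_\delta$ with $\kappa = C\sqrt{\epsilon}$, uniformly in $\delta$.
  Fatou's lemma gives $\E^m R_\zeta^2 \leq C\epsilon$, and therefore $\E^\nu |R_\zeta| \leq C\sqrt{\epsilon}$.
\end{proof}

\begin{thebibliography}{CCFR09}

\bibitem[AD26]{ArrietaDominguez}
J.~M. Arrieta and J.~Dom\'inguez-de-Tena.
\newblock A brush problem. Homogenization involving thin domains and PDEs in graphs.
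\newblock Preprint, arXiv:2601.18430, 2026.

\bibitem[BG03]{BlanchardGaudiello}
D.~Blanchard and A.~Gaudiello.
\newblock Homogenization of highly oscillating boundaries and reduction of dimension for a monotone problem.
\newblock \emph{ESAIM Control Optim. Calc. Var.}, 9:449--460, 2003.

\bibitem[BH90]{BassHsu}
R.~F. Bass and P.~Hsu.
\newblock The semimartingale structure of reflecting Brownian motion.
\newblock \emph{Proc. Amer. Math. Soc.}, 108:1007--1010, 1990.

\bibitem[CCFR09]{CCFR}
E.~Cs\'aki, M.~Cs\"org\H{o}, A.~F\"oldes, and P.~R\'ev\'esz.
\newblock Strong limit theorems for a simple random walk on the 2-dimensional comb.
\newblock \emph{Electron. J. Probab.}, 14:2371--2390, 2009.

\bibitem[CINP18]{CINP}
S.~Cohn, G.~Iyer, J.~Nolen, and R.~L. Pego.
\newblock Anomalous diffusion in comb-shaped domains and graphs.
\newblock arXiv:1809.01601, 2018.

\bibitem[FT96]{FukushimaTomisaki}
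M.~Fukushima and M.~Tomisaki.
\newblock Construction and decomposition of reflecting diffusions on Lipschitz domains with H\"older cusps.
\newblock \emph{Probab. Theory Related Fields}, 106:521--557, 1996.

\bibitem[GGM17]{GaudielloGuibeMurat}
A.~Gaudiello, O.~Guib\'e, and F.~Murat.
\newblock Homogenization of the brush problem with a source term in $L^1$.
\newblock \emph{Arch. Ration. Mech. Anal.}, 225:1--64, 2017.

\bibitem[HL81]{HarrisonLemoine}
J.~M. Harrison and A.~J. Lemoine.
\newblock Sticky Brownian motion as the limit of storage processes.
\newblock \emph{J. Appl. Probab.}, 18:216--226, 1981.

\bibitem[IM74]{ItoMcKean}
K.~It\^o and H.~P. McKean, Jr.
\newblock \emph{Diffusion Processes and their Sample Paths}.
\newblock Springer, second printing, 1974.

\bibitem[KLRS07]{KLRS}
{\L}.~Kruk, J.~Lehoczky, K.~Ramanan, and S.~Shreve.
\newblock An explicit formula for the Skorokhod map on $[0,a]$.
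\newblock \emph{Ann. Probab.}, 35:1740--1768, 2007.

\bibitem[KV86]{KipnisVaradhan}
C.~Kipnis and S.~R.~S. Varadhan.
\newblock Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.
\newblock \emph{Comm. Math. Phys.}, 104:1--19, 1986.

\bibitem[PS23]{PilipenkoSarantsev}
A.~Pilipenko and A.~Sarantsev.
\newblock Boundary approximation for sticky jump-reflected processes on the half-line.
\newblock arXiv:2303.02771, 2023.

\bibitem[RY99]{RevuzYor}
D.~Revuz and M.~Yor.
\newblock \emph{Continuous Martingales and Brownian Motion}.
\newblock Springer, third edition, 1999.

\bibitem[You88]{Young88}
W.~R. Young.
\newblock Arrested shear dispersion and other models of anomalous diffusion.
\newblock \emph{J. Fluid Mech.}, 193:129--149, 1988.

\end{thebibliography}
\end{document}
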